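\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\defn}[1]{{\bf #1}}

\begin{document}

\title{Incidence bounds in positive characteristic via basis exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short elementary proof of the Bays--Martin incidence bounds for
  valued fields with finite residue field, and so for finitely generated fields
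  of positive characteristic. A basis exchange argument replaces the model
  theory, and yields an explicit exponent in every dimension. We also recover
  their distality theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note reproves the following theorem of Bays and Martin
\cite[Theorem~1.1]{BM}, with an explicit value of $\epsilon$.

\begin{theorem} \label{t:main}
  Let $K$ be a field finitely generated over $\F_p$. Let
  $E \subseteq K^n \times K^m$ be the common zero set of a family of
  polynomials in $K[x,y]$, each of degree at most $\delta$ in
  $x=(x_1,\ldots,x_n)$. Suppose that $d,s \geq 1$ and that $E$ is
  \defn{$K_{d,s}$-free}: it contains no product $A_0 \times B_0$ with $|A_0|=d$
  and $|B_0|=s$. Put
  $$D := \binom{n+\delta}{n}, \qquad \epsilon := \frac{1}{d(D^2+2)-1}.$$
  Then there is $C>0$ such that all finite $A \subseteq K^n$ and
  $B \subseteq K^m$ satisfy
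  $$|E \cap (A \times B)| \leq
  C\big(|A|^{1-\epsilon}|B|^{\frac{d-1}{d}(1+\epsilon)} + |A| + |B|\big).$$
\end{theorem}

By Hilbert's basis theorem, every zero set has this form for some $\delta$. The
proof gives the more general incidence bound \cite[Theorem~6.1]{BM} at no extra
cost (Theorem~\ref{t:general}). A short further argument, not needed for the
bounds, gives the distality theorem \cite[Theorem~5.6]{BM}
(Theorem~\ref{t:distal}).

\subsection{Background and motivation}
With $\epsilon=0$, the inequality above is the K\H{o}v\'ari--S\'os--Tur\'an
bound \cite{KST}, valid for every $K_{d,s}$-free relation. Szemer\'edi and
Trotter \cite{ST} improved on it for points and lines in the real plane, and
power savings for algebraic relations in characteristic $0$ are due to Elekes
and Szab\'o \cite{ES} and to Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ}.
Over $\F_p^{\alg}$, the planes over finite subfields rule out any such saving.
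For this reason the recent point--line bounds of Lewko \cite{Lew}, Miao and Xie
\cite{MX}, and Yu \cite{Yu}, which see only the characteristic of the field, do
not imply Theorem~\ref{t:main}.

Bays and Martin put a valuation with finite residue field on $K$, and construct
a distal cell decomposition. In one variable, they use quantifier elimination
for algebraically closed valued fields, Holly's Swiss cheese decomposition
\cite{Holly}, imaginary sorts coding the cheeses, and a descent along
finite-to-one maps. They reach several variables by an induction through
quantified formulas, and then apply the incidence bound of Chernikov, Galvin
and Starchenko \cite{CGS}. Tartarotti \cite{Tar} has since shown that
$\epsilon$ can be taken independent of the field, by developing distality
relative to the residue field. Her proof also rests on quantifier elimination,
induction on the number of variables, and \cite{CGS}. In both papers, the
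induction is what prevents a general formula for $\epsilon$.

Here we treat all the variables at once. The polynomials $f(x,b)$ defining the
fibres of $E$ lie in a vector space of dimension $D$. Given finitely many of
them and a point $a$, some of them form a basis in which none of them exhibits
cancellation at $a$ (Lemma~\ref{l:basis}). Everything is then decided by the
ratios of pairs of basis elements, and one extremal $b$ controls each ratio. So
$D^2$ parameters describe a cell around $a$ (Proposition~\ref{p:compress}), and
a union bound and a double count finish the proof. Apart from Hilbert's basis
theorem, the only input is the textbook Fact~\ref{f:ext}.

\subsection{Acknowledgements}
The plan of using a valuation with finite residue field to build cells comes
from \cite{BM}. Labelling cells by residues, so that the size of the residue
field stays out of the exponent, is the mechanism of \cite{Tar}.
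Lemma~\ref{l:basis} is an instance of the exchange argument for valuated
matroids of Dress and Wenzel \cite{DW}; in tropical geometry it corresponds to
covering a tropical linear space by local ones \cite{Rin}. The sampling in
Lemma~\ref{l:cutting} goes back to Clarkson \cite{Cla} and to Haussler and
Welzl \cite{HW}, and applying the K\H{o}v\'ari--S\'os--Tur\'an bound cell by
cell is the method of \cite{CEGSW}, also used in \cite{CGS}. What we believe to
be new is the construction of the cells in Proposition~\ref{p:compress}.

\section{Preliminaries}

\begin{notation}
  Valuations may be trivial or of any rank, and are written multiplicatively,
  as $|\cdot|$. Bars around a finite set denote its size. We write $\res$ for
  the residue map and $\res(K)$ for the residue field of $K$.

  For a relation $E$, let $E(b) := \{a : (a,b) \in E\}$. We say that $E(b)$
  \defn{cuts} a set $\Delta$ if it contains some but not all points of
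  $\Delta$.
\end{notation}

\begin{fact}[{\cite[Theorem~3.1.2, Corollary~3.2.3]{EP}}] \label{f:ext}
  A valuation on $K$ extends to any field $K' \geq K$. If $[K':K]$ is finite,
  then every such extension satisfies $[\res(K'):\res(K)] \leq [K':K]$.
\end{fact}

The next two lemmas are well known; the first is also \cite[Lemma~4.1]{BM}.

\begin{lemma} \label{l:fg}
  A field finitely generated over $\F_p$ has a valuation with finite residue
  field.
\end{lemma}
\begin{proof}
  The field is a finite extension of a rational function field
  $\F_p(z_1,\ldots,z_l)$. Valuing a polynomial by its lexicographically leading
  monomial gives a valuation on the latter with residue field $\F_p$. Now apply
  Fact~\ref{f:ext}.
\end{proof}

\begin{lemma}[\cite{KST}] \label{l:KST}
  If $A$ and $B$ are finite and $E \subseteq A \times B$ is $K_{d,s}$-free,
  then $|E| \leq s^{1/d}|A||B|^{1-1/d} + d|B|$.
\end{lemma}
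\begin{proof}
  Each $d$-tuple of distinct points of $A$ lies in $E(b)$ for fewer than $s$
  elements $b$. Hence $\sum_{b \in B} \max(|E(b)|-d,0)^d \leq s|A|^d$, and
  H\"older's inequality gives the bound.
\end{proof}

\section{Cells} \label{s:cells}

In this section $L$ is an arbitrary valued field.

\subsection{Bases without cancellation}
If $e_1,\ldots,e_l \in L[x]$ are linearly independent and
$f = \sum_i \lambda_i e_i$ with $\lambda_i \in L$, we call the polynomials
$\lambda_i e_i$ the \defn{terms} of $f$ with respect to $e_1,\ldots,e_l$.

\begin{lemma} \label{l:basis}
  Let $F \subseteq L[x]$ be finite and let $a \in L^n$. Then the span of $F$
  has a basis $e_1,\ldots,e_l \in F$ such that every
  $f = \sum_i \lambda_i e_i \in F$ satisfies
  $$|f(a)| = \max_i |\lambda_i e_i(a)|.$$
\end{lemma}
\begin{proof}
  Compute determinants in some fixed basis of the span. Among the bases
  contained in $F$, consider those with as many members as possible vanishing
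  at $a$, and choose one of these which minimises
  $$W := |\det(e_1,\ldots,e_l)|^{-1} \prod_{i \,:\, e_i(a) \neq 0} |e_i(a)|.$$
  The ultrametric inequality gives $|f(a)| \leq \max_i |\lambda_i e_i(a)|$.
  Suppose that $|f(a)| < |\lambda_i e_i(a)|$ for some $i$. Then
  $\lambda_i \neq 0$ and $e_i(a) \neq 0$. Replacing $e_i$ by $f$ gives another
  basis, whose determinant is $\lambda_i$ times the old one. If $f(a)=0$, more
  of its members vanish at $a$. Otherwise equally many vanish, and $W$ is
  multiplied by $|f(a)|/|\lambda_i e_i(a)| < 1$. Both cases contradict the
  choice of basis.
\end{proof}

\subsection{Compressing comparisons}
For $f,g \in L[x]$ and $a \in L^n$, put
$$[f:g](a) := \begin{cases}
  \res\big(f(a)/g(a)\big) & \text{if } g(a) \neq 0 \text{ and }
  |f(a)| \leq |g(a)|,\\
  \infty & \text{otherwise.}
\end{cases}$$
For $F \subseteq L[x]$, write $a \sim_F a'$ if $[f:g](a) = [f:g](a')$ for all
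$f,g \in F$. Observe that $f(a)=0$ exactly when $[f:f](a)=\infty$, and that
$|f(a)| \leq |g(a)|$ exactly when $f(a)=0$ or $[f:g](a) \neq \infty$. So these
conditions, for $f,g \in F$, depend only on the $\sim_F$-class of $a$.

\begin{notation} \label{n:setup}
  Fix a finite set $\Phi \subseteq L[x,y]$, and a relation
  $E \subseteq L^n \times L^m$ defined by a boolean combination of conditions
  $|f(x,y)| \leq |g(x,y)|$ with $f,g \in \Phi$. Fix $D \geq 1$ such that at
  most $D$ monomials in $x$ occur in $\Phi$, and put $k := D^2$.

  For $b \in L^m$ let $F_b := \{f(x,b) : f \in \Phi\}$, and for a set or tuple
  $S$ of such points let $F_S := \bigcup_{b \in S} F_b$. The span of $F_S$ has
  dimension at most $D$.
\end{notation}

\begin{definition}
  For $c \in (L^m)^k$, let $T_c$ be the set of all terms of members of $F_c$,
  with respect to all linearly independent subsets of $F_c$ whose span contains
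  the member in question. A \defn{$c$-cell} is a class of $\sim_{T_c}$ in
  $L^n$.
\end{definition}

\begin{proposition} \label{p:compress}
  Let $S \subseteq L^m$ be finite and non-empty, and let $a \in L^n$. Then
  there is $c \in S^k$ such that no $E(b)$ with $b \in S$ cuts the $c$-cell of
  $a$.
\end{proposition}
\begin{proof}
  Apply Lemma~\ref{l:basis} to $F_S$ and $a$, obtaining $e_1,\ldots,e_l$ with
  $l \leq D$. All terms in this proof are taken with respect to this basis. For
  $b \in S$, a \emph{$b$-term} is a term of a member of $F_b$.

  For each ordered pair $i \neq j$, consider the triples $(b,u,w)$ such that
  $b \in S$, both $u \in Le_i$ and $w \in Le_j$ are $b$-terms, and
  $0 < |u(a)| \leq |w(a)|$. If there are any, choose one,
  $(b_{ij},u_{ij},w_{ij})$, which maximises $|u(a)/w(a)|$. Let $c \in S^k$ list
  the $b_{ij}$ and, for each $i$, some $b$ with $e_i \in F_b$. This needs at
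  most $l(l-1)+l \leq k$ entries, and we fill the rest arbitrarily. Then $T_c$
  contains all the $e_i$, $u_{ij}$ and $w_{ij}$.

  Let $a' \sim_{T_c} a$ and $b \in S$. It suffices to show that
  $a' \sim_{F_b} a$. Since $e_i \in T_c$ for all $i$, a term vanishes at $a'$
  if and only if it vanishes at $a$. We claim that for $b$-terms $u$ and $w$,
  \begin{equation} \label{e:terms}
    w(a) \neq 0 \ \text{ and }\ |u(a)| \leq |w(a)|
    \quad\Longrightarrow\quad [u:w](a') = [u:w](a).
  \end{equation}
  This is clear if $u(a)=0$, or if $u$ and $w$ are multiples of the same $e_i$.
  Otherwise $u \in Le_i$ and $w \in Le_j$ with $i \neq j$, so
  $u/w = \lambda \, u_{ij}/w_{ij}$ for some $\lambda \in L$, and
  $|\lambda| \leq 1$ by maximality. Now $[u_{ij}:w_{ij}]$ takes the same value
  in $\res(L)$ at $a'$ as at $a$, and multiplying by $\res(\lambda)$ gives
  \eqref{e:terms}.

  Now let $f,g \in F_b$. We check that $[f:g](a') = [f:g](a)$.
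  \begin{itemize}
  \item If $g(a)=0$, then by Lemma~\ref{l:basis} every term of $g$ vanishes at
    $a$, hence at $a'$. So $g(a')=0$, and both sides are $\infty$.
  \item If $g(a) \neq 0$ and $|f(a)| \leq |g(a)|$, then by Lemma~\ref{l:basis}
    some term $w$ of $g$ has $|w(a)| = |g(a)|$, and every term $u$ of $f$ or $g$
    has $|u(a)| \leq |w(a)|$. Summing \eqref{e:terms} over the terms shows that
    $f/w$ and $g/w$ have the same residues at $a'$ as at $a$. The residue of
    $g/w$ is non-zero, so we may divide.
  \item If $|f(a)| > |g(a)| > 0$, then the previous case gives
    $[g:f](a') = [g:f](a) = 0$. So $|f(a')| > |g(a')|$, and both sides are
    $\infty$. \qedhere
  \end{itemize}
\end{proof}

\section{Subfields with finite residue field} \label{s:finite}

Keep Notation~\ref{n:setup}, and suppose from now on that
$\Phi \subseteq K[x,y]$ for a subfield $K \leq L$ with $\res(K) = \F_q$. Fix
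$r \geq 1$, and let $K_{\leq r}$ be the set of elements of $L$ of degree at most
$r$ over $K$. Put
$$X := (K_{\leq r})^n, \qquad Y := (K_{\leq r})^m.$$
For Theorem~\ref{t:main}, only the case $L=K$ and $r=1$ is needed.

\begin{lemma} \label{l:count}
  There is $M$, depending only on $q,r,n,m,D$ and $|\Phi|$, such that for each
  $c \in Y^k$ at most $M$ of the $c$-cells meet $X$.
\end{lemma}
\begin{proof}
  Put $R := r^{n+km}$ and $Q := q^{R!}$. Call a $c$-cell \defn{rational} if for
  all $u,w \in T_c$, the value of $[u:w]$ on it is $\infty$ or a root of
  $Z^Q-Z$. A cell is determined by these values, and
  $|T_c| \leq h := 2^{k|\Phi|}(k|\Phi|)^2$. So there are at most
  $M := (Q+1)^{h^2}$ rational $c$-cells.

  The coefficients $\lambda_i$ defining a term in $T_c$ are the unique solution
  of a linear system over $K(c)$, so $T_c \subseteq K(c)[x]$. If $a \in X$, then
  $[K(a,c):K] \leq R$, so by Fact~\ref{f:ext} the residue field of $K(a,c)$ has
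  degree at most $R$ over $\F_q$. Hence the $c$-cell of $a$ is rational.
\end{proof}

Below, implied constants depend only on $q,r,n,m,D,|\Phi|,d$ and $s$.

\begin{lemma} \label{l:cutting}
  Let $A \subseteq X$ and $B \subseteq Y$ be finite and non-empty, and let
  $\rho \geq 1$ be real. Then $A$ can be partitioned into $O(\rho^{k+1})$ parts,
  each cut by $E(b)$ for at most $|B|/\rho$ elements $b \in B$.
\end{lemma}
\begin{proof}
  Put $N := \lceil \gamma\rho\log(2\rho) \rceil$. If the constant $\gamma$ is
  large enough in terms of $M$ and $k$, then for all $\rho \geq 1$ we have
  $N > k$ and
  $$MN^k e^{-(N-k)/\rho} \leq Me^k(\gamma+1)^k(2\rho)^{2k-\gamma} < 1.$$
  Call a cell \emph{heavy} if $E(b)$ cuts it for more than $|B|/\rho$ elements
  $b \in B$.

  Draw $b_1,\ldots,b_N \in B$ uniformly and independently. Fix indices
  $i_1,\ldots,i_k$, and condition on $c = (b_{i_1},\ldots,b_{i_k})$. By
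  Lemma~\ref{l:count}, at most $M$ of the $c$-cells meet $A$. At least $N-k$
  draws remain, so a given heavy $c$-cell is cut by no $E(b_i)$ with probability
  at most $(1-1/\rho)^{N-k} \leq e^{-(N-k)/\rho}$. By the union bound over the
  $N^k$ choices of indices, there is an outcome $S = \{b_1,\ldots,b_N\}$ such
  that for all $c \in S^k$, every heavy $c$-cell meeting $A$ is cut by some
  $E(b_i)$.

  By Proposition~\ref{p:compress}, $A$ is therefore covered by $c$-cells, with
  $c \in S^k$, which meet $A$ and are not heavy. There are at most
  $MN^k = O(\rho^{k+1})$ of these. Assigning each point of $A$ to one which
  contains it gives the partition.
\end{proof}

\section{Incidence consequences}

\begin{theorem} \label{t:general}
  Let $K \leq L$ be valued fields with $\res(K) = \F_q$, and let $r,d,s \geq 1$.
  Let $\Phi \subseteq K[x,y]$ be a finite set in which at most $D \geq 1$
  monomials in $x$ occur, and let $E \subseteq L^n \times L^m$ be a boolean
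  combination of conditions $|f| \leq |g|$ with $f,g \in \Phi$. Put
  $t := D^2+2$.

  If $A \subseteq (K_{\leq r})^n$ and $B \subseteq (K_{\leq r})^m$ are finite and
  $E \cap (A \times B)$ is $K_{d,s}$-free, then
  $$|E \cap (A \times B)| =
  O\big(|A|^{\frac{(t-1)d}{td-1}} |B|^{\frac{td-t}{td-1}} + |A| + |B|\big).$$
\end{theorem}
\begin{proof}
  We may assume that $A$ and $B$ are non-empty. Let $\rho \geq 1$, and partition
  $A$ into $O(\rho^{t-1})$ parts by Lemma~\ref{l:cutting}.

  A part with fewer than $d$ points contributes at most $d|B|$ incidences. Any
  other part $A'$ lies inside $E(b)$ for fewer than $s$ elements $b \in B$,
  which contribute at most $s|A'|$. By Lemma~\ref{l:KST}, those $b$ for which
  $E(b)$ cuts $A'$ contribute at most $s^{1/d}|A'|(|B|/\rho)^{1-1/d} + d|B|$.
  The remaining $b$ contribute nothing. Summing over the parts,
  $$|E \cap (A \times B)| =
  O\big(|A|(|B|/\rho)^{1-1/d} + \rho^{t-1}|B| + |A|\big).$$
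  If $|A|^d \leq |B|$, take $\rho := 1$; then the first two summands are at most
  $|B|$. Otherwise take $\rho := (|A|^d/|B|)^{1/(td-1)}$; then both equal
  $|A|^{\frac{(t-1)d}{td-1}} |B|^{\frac{td-t}{td-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Give $K$ a valuation with finite residue field by Lemma~\ref{l:fg}. Finitely
  many of the given polynomials define $E$; let $\Phi$ consist of these and $0$.
  Since $f=0$ is the condition $|f| \leq |0|$, Theorem~\ref{t:general} applies
  with $L=K$ and $r=1$. As $\epsilon = 1/(td-1)$, its main term is
  $|A|^{1-(d-1)\epsilon}|B|^{\frac{d-1}{d}(1+\epsilon)}$. For $d \geq 2$ this is
  at most the main term of Theorem~\ref{t:main}, and for $d=1$ it is $|A|$.
\end{proof}

\begin{remark}
  The relations $E$ in Theorem~\ref{t:general} are exactly those definable over
  $K$ without quantifiers in the language of valued fields. Coefficients
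  algebraic over $K$ can be accommodated by replacing $K$ with a finite
  extension. So taking $L = K^{\alg}$ gives all of \cite[Theorem~6.1]{BM},
  including the version for points of degree dividing $r$. That version is the
  incidence bound used for the Elekes--Szab\'o theorem \cite[Theorem~7.1]{BM},
  whose deduction we do not revisit.
\end{remark}

\begin{remark}
  For points and lines in the plane, $D=3$ and $t=11$. For every $q$ this
  improves the value $t=4(q+1)$ of \cite[Remark~6.2]{BM}. It is weaker than the
  bound which Tartarotti \cite{Tar} obtains by an argument specific to lines,
  and which corresponds to $t=5$.
\end{remark}

\section{Distality consequences}

This is the only section that uses model theory. Formulas are in the language
of rings with a symbol for $|x| \leq |y|$. An algebraically closed valued field
eliminates quantifiers in this language. This is Robinson's theorem \cite{Rob}
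if the valuation is non-trivial, and quantifier elimination for algebraically
closed fields otherwise.

\begin{theorem} \label{t:distal}
  Let $K \leq L$ be valued fields, with $\res(K)$ finite and $L$ algebraically
  closed, and let $P \subseteq K_{\leq r}$. For every parameter-free formula
  $\phi(x;y)$ there is a parameter-free formula $\zeta(x;z)$ with the following
  property. If $a \in P^n$ and $P_0 \subseteq P$ is finite with $|P_0| \geq 2$,
  then for some tuple $z_0$ from $P_0$, the formula $\zeta(x;z_0)$ holds of $a$
  and decides $\phi(x;b)$ in $L$ for every $b \in P_0^m$.
\end{theorem}

In the terminology of \cite{BM}, this says that $P$ is distal in $L$. Their
Theorem~5.6 is the case where $P$ is $K$, or the set of elements of degree
dividing $r$. It remains only to describe our cells without naming residues,
which we do with witnesses, in the spirit of \cite[Lemma~3.6]{BM}.

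\begin{proof}
  By quantifier elimination, $\phi$ defines a relation $E$ as in
  Section~\ref{s:finite}, where the polynomials in $\Phi$ have integer
  coefficients. Take $Q$, $M$ and the notion of a rational cell from the proof
  of Lemma~\ref{l:count}.

  The statements ``$x'$ lies in the $c$-cell of $x$'' and ``the $c$-cell of $x$
  is rational'' are given by parameter-free formulas in $x,x',c$. Indeed, a
  member of $T_c$ is specified by one of finitely many choices of members of
  $\Phi$ and entries of $c$, together with coefficients $\lambda_i$ over which
  we can quantify. Equality of residues is expressed by $|\xi-\xi'|<1$, and the
  residue of $\xi$ is a root of $Z^Q-Z$ exactly when $|\xi^Q-\xi|<1$. So there
  is a parameter-free formula $\zeta(x;c,(b_i,z_i,z_i')_{i \leq M})$ saying that
  the $c$-cell of $x$ is rational, and that every $x'$ in it satisfies
  $$\bigwedge_{i \leq M} \big(\phi(x';b_i) \leftrightarrow z_i = z_i'\big).$$

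  Given $a$ and $P_0$, apply Proposition~\ref{p:compress} with $S := P_0^m$ to
  obtain $c$. Call a rational $c$-cell \emph{bad} if some point of it disagrees
  with $a$ on $\phi(x;b)$ for some $b \in S$. There are at most $M$ bad cells, so
  we can choose $b_1,\ldots,b_M \in S$ including such a witness $b$ for each.
  Choose $z_i,z_i' \in P_0$ to be equal exactly when $\phi(a;b_i)$ holds. The
  $c$-cell of $a$ is rational and is cut by no $E(b)$ with $b \in S$, so $a$
  satisfies $\zeta$ with these parameters. Conversely, the cell of any point
  satisfying it is rational and cannot be bad, so that point agrees with $a$ on
  $\phi(x;b)$ for all $b \in S$.
\end{proof}

\end{document}
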